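\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\cm}{c_{\mathrm{mon}}}
\newcommand{\ci}{c_{\mathrm{irr}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
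\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Test functions and the large sieve for Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen Zywina's large sieve for Galois representations. For arbitrary groups and sieving sets we determine the optimal exponent of the sieve level. We then pass this level in arithmetic problems by replacing the sieving sets with test functions built from representations of small degree. Under GRH, a non-CM elliptic curve over $\QQ$ has a given Frobenius field at $O(x^{3/4})$ primes up to $x$, and a generic abelian variety of dimension $g$ has geometrically non-simple reduction at $O(x^{1-1/(8g-2)})$ primes. We also improve the explicit form of Chavdarov's theorem and, for $g\geq2$, the upper bound in Koblitz's problem. These bounds are stronger than those previously obtained from GRH and Artin's conjecture together.
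\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $\{\rho_\lambda\}$ be independent Galois representations of a number field $k$, with finite images $G_\lambda$ of order at most $N(\lambda)^r$. Let $\Ss(x)$ be the set of primes of norm at most $x$ whose Frobenius classes lie in given sets $C_\lambda\subseteq G_\lambda$ whenever $N(\lambda)\leq Q$. (The precise setting is in \S\ref{SS:statement}.) When $Q$ is small enough, Zywina's large sieve \cite[Theorem~3.3]{Zyw08} gives
\begin{equation}\label{E:level}
|\Ss(x)|\leq(1+o(1))\frac{\Li x}{L(Q)},\qquad L(Q)=\sum_D\prod_{\lambda\in D}\frac{|G_\lambda|-|C_\lambda|}{|C_\lambda|},
\end{equation}
where $D$ runs over sets of indices with $\prod_{\lambda\in D}N(\lambda)\leq Q$. Its strength lies in the admissible size of $Q$, the \emph{level}. The strongest version, part (iii) of that theorem, assumes the Generalized Riemann Hypothesis (GRH) and Artin's Holomorphy Conjecture (AHC). Zywina raises the problem of improving it in \cite[\S7]{Zyw08}.

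The status of these hypotheses has recently changed. For $1/2\leq\theta<1$, let $H(\theta)$ be the assertion that no Dedekind zeta function vanishes in $\operatorname{Re}s>\theta$; thus $H(1/2)$ is GRH. Following work of OpenAI and of Cureton and Thorner, the preprint \cite{Liu1} gives $H(7/8)$. Proofs of GRH and AHC have since been announced; see \cite[Theorem~1.1]{Liu2} and the account there of work of OpenAI, of Alp\"oge and a collaborator, and of Chen. We have not verified these preprints, so we display our hypotheses. Granting them, everything below is unconditional with $\theta=1/2$. Accordingly, we measure our results against what was known \emph{assuming both GRH and AHC}.

The following summarizes Theorem~\ref{T:main} and Proposition~\ref{P:sharp}.

\begin{thm}\label{T:intro}
Assume GRH and AHC. For each $\lambda$, let $f_\lambda$ be a real class function on $G_\lambda$ of mean zero with $f_\lambda\geq1$ on $C_\lambda$. Let $v_\lambda$ be the mean of $f_\lambda^2$, and put $c_\lambda=\sum_{\chi\in\Irr(G_\lambda)}|(f_\lambda,\chi)|\chi(1)$. Then for $Q\leq x$ and fixed $\eps>0$,
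\[
|\Ss(x)|\sum_D\prod_{\lambda\in D}\frac1{v_\lambda}\leq(1+\eps)\Li x+O_\eps\Big(x^{1/2}\sum_D\prod_{\lambda\in D}\frac{c_\lambda^2}{v_\lambda}\Big).
\]
In particular, \eqref{E:level} holds for all groups and sets once $Q^{r+1}=o(x^{1/2}/\log x)$. For every integer $r\geq1$, there is a system for which \eqref{E:level} fails once $Q^{r+1}/(x^{1/2}\log x)\to\infty$.
\end{thm}

So the optimal general level is $x^{1/(2r+2)+o(1)}$. In terms of $r$ alone, \cite[Theorem~3.3(iii)]{Zyw08} gives the exponent $1/(3r+2)$, although it does give $1/(2r+2)$ for groups such as $\GSp_{2g}(\FF_\ell)$. A good choice of the $f_\lambda$ can raise the level far beyond the general optimum. The table shows the gains under GRH. Its middle column records the best that we know from the literature or from a direct use of \cite[Theorem~3.3(iii)]{Zyw08}. The last column does not need AHC.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
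\begin{tabular}{l|c|c|c}
 & \cite{Zyw08} & GRH and AHC & this paper\\ \hline
Koblitz's problem (constant) & $22$ ($g=1$) & $4g^2+2g+4$; $8$ if $g=1$ & $8g$\\
given Frobenius field (exponent) & $21/22$ & $4/5$ & $3/4$\\
equal traces (exponent) & $13/14$ & $6/7$ & $5/6$\\
Chavdarov ($b$ in $x^{1-1/b}$) & $8g^2+6g+8$ & $4g^2+2g+2$ & $4g^2+2(-1)^g$\\
non-simple reduction ($b$ in $x^{1-1/b}$) & $8g^2+6g+8$ & $4g^2+2g+2$ & $8g-2$
\end{tabular}
\end{center}

The closest earlier work is that of Bella\"iche \cite{Bel}.\footnote{An arXiv version of \cite{Bel} announces the exponents $2/3$ and $5/7$ in the Lang--Trotter problem for a fixed trace. To our knowledge these were not retained in the published paper, and the later paper \cite{Zyw15} has $3/4$ and $4/5$. Our comparisons do not take that announcement into account.} He studied the norm $c_\lambda$ under the name of \emph{Littlewood norm} and combined it with the large sieve over $\QQ$ for indicator functions; the exponent $r+1$ is implicit there. He also replaced indicator functions by cheaper ones in the problem of the least prime. Our quadratic forms are those of Selberg and Tur\'an (see \cite{Kow} for a general framework). Passing to subgroups goes back to \cite{Ser,MMS}, and smoothing is used to save a logarithm in \cite{Zyw15}.

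\subsection{Application: The Koblitz conjecture}
Let $A/k$ be an abelian variety of dimension $g$ which is \emph{generic} in the sense of \S\ref{SS:AV}. This covers non-CM elliptic curves, and all $A$ with $\End_{\overline k}(A)=\ZZ$ when $g$ is $2$, $6$ or odd. For an integer $t\geq1$, let $P_{A,t}(x)$ count the primes $\p$ of good reduction with $N(\p)\leq x$ for which $|A_\p(\FF_\p)|/t$ is prime. Let $C_{A,t}$ be the Euler product \eqref{E:constant}. For an elliptic curve and $t=t_{E,k}$, it is the constant of \cite[Conjecture~1.1]{Zyw08}.

\begin{thm}\label{T:Koblitz}
Assume $H(\theta)$. Then
\[
P_{A,t}(x)\leq\Big(\frac{4g}{1-\theta}\,C_{A,t}+o(1)\Big)\frac{x}{(\log x)^2}.
\]
\end{thm}

\begin{remark}
For elliptic curves over $\QQ$, Zywina's conditional constant $22$ was lowered to $10$ in \cite{DW} and to $8$ in \cite{Bel}, so that case is not new. In higher dimension, Bloom \cite{Blo} obtained a constant quadratic in $g$.
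\end{remark}

\subsection{Application: Elliptic curves and thin sets}
Zywina illustrates his bound for thin sets with two problems \cite[Examples~1.8 and~1.9]{Zyw08}. We improve the exponent in both.

\begin{thm}\label{T:elliptic}
Assume $H(\theta)$.
\begin{enumerate}
\item Let $E/\QQ$ be a non-CM elliptic curve and $K$ an imaginary quadratic field. The number of good primes $p\leq x$ for which $T^2-a_p(E)T+p$ has splitting field $K$ is
\[
\ll_{E,K}x^{(1+\theta)/2}(\log x)^{-1/2}.
\]
\item Let $E,E'$ be non-CM elliptic curves over $k$ that are not isogenous over $\overline k$. The number of good primes $\p$ with $N(\p)\leq x$ for which $E_\p$ and $E'_\p$ are isogenous over $\overline{\FF}_\p$ is
\[
\ll_{E,E',k}x^{(2+\theta)/3}(\log x)^{-2/3}.
\]
This includes the good primes with $a_\p(E)=a_\p(E')$.
\end{enumerate}
\end{thm}

\begin{remark}
The previous exponents under GRH were $4/5$ for (i) \cite{CD,Zyw15} and $6/7$ for equal traces \cite{CHW}. For an \emph{arbitrary} thin set, and for a fixed trace, we do not improve on the power of $x$ that \cite[Theorem~3.3(iii)]{Zyw08} yields. Some obstacles are described in \S\ref{S:limits}.
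\end{remark}

\subsection{Application: Galois groups of characteristic polynomials}
Let $A/k$ be generic of dimension $g\geq2$. For a good prime $\p$, let $P_\p^{(n)}$ be the characteristic polynomial of the $n$-th power of the Frobenius endomorphism of $A_\p$. If it is separable, its roots form $g$ pairs of complex conjugates, and its Galois group lies in the group $W_{2g}=\{\pm1\}^g\rtimes\mathfrak S_g$ of permutations respecting the pairs.

\begin{defn}
Let $1\leq j\leq g$. A \emph{$j$-frame} is an ordered $j$-tuple of roots taken from $j$ different pairs. Let $\Pi_{A,j}(x)$ be the set of good $\p$ with $N(\p)\leq x$ such that, for some $n\geq1$, either $P_\p^{(n)}$ is inseparable or its Galois group is intransitive on $j$-frames.
\end{defn}

\begin{thm}\label{T:Chavdarov}
Assume $H(\theta)$. Then $|\Pi_{A,j}(x)|\ll_{A,k}x^{1-(1-\theta)/(2j(2g-j)+1)}$.
\end{thm}

\begin{cor}\label{C:Chavdarov}
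Assume GRH, and consider the good primes of norm at most $x$.
\begin{enumerate}
\item With $O(x^{1-1/b})$ exceptions, $\Gal(P_\p^{(n)})\cong W_{2g}$ for all $n$. Here $b=4g^2+2$ if $g$ is even, and $b=4g^2-2$ if $g$ is odd.
\item With $O(x^{1-1/(8g-2)})$ exceptions, $A_\p$ is geometrically simple.
\item If $g\geq7$, then with $O(x^{1-1/(48g-142)})$ exceptions, $\Gal(P_\p^{(n)})$ has index at most $4$ in $W_{2g}$ for all $n$.
\end{enumerate}
\end{cor}

\begin{remark}
Part (i) improves \cite[Theorem~1.13]{Zyw08}. In (ii) and (iii) the saving has order $1/g$ rather than $1/g^2$. For $g=2$, part (ii) has exponent $13/14$, against $41/42$ in \cite{Wan}.
\end{remark}

\subsection{An explanatory example}
Suppose we wish to count the $\p$ for which $P_\p^{(1)}$ is separable and reducible. The usual sieve discards the matrices in $\GSp_{2g}(\FF_\ell)$ with irreducible characteristic polynomial, and pays for all the characters of this group. Their degrees reach about $\ell^{g^2}$.

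Instead, let $f_\ell(\gamma)+1$ be the number of lines in $\FF_\ell^{2g}$ fixed by $\gamma$. Then $f_\ell$ has mean zero and bounded variance, and is a character of degree about $\ell^{2g-1}$. A reducible separable polynomial has on average at least two roots modulo $\ell$. So $\sum_{Q<\ell\leq2Q}f_\ell(\Frob_\p)$ is abnormally large at each prime we are counting, and a second moment bounds their number by $O(x/Q+Q^{4g-2}x^\theta)$. Breuillard and Varj\'u \cite{BV} detect irreducibility and multiple transitivity for random polynomials by similar root counts.

\subsection{Notation}
Let $\Sigma_k(x)$ be the set of primes of $k$ of norm at most $x$, and let $\Li x=\int_2^xdt/\log t$. For a finite group $G$, write $G^\sharp$ for its set of conjugacy classes and $\mu(f)$ for the mean of a function $f$ on $G$. Put $(f,f')=\mu(f\overline{f'})$ and $\|f\|^2=(f,f)$. The letters $\ell$ and $p$ are reserved for rational primes. We assume $H(\theta)$ in \S\S\ref{S:sieve}--\ref{S:Chavdarov} and in the appendix.

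\section{A general large sieve}
\subsection{Two norms on class functions}
A character is \emph{monomial} if it is induced from a one-dimensional character of a subgroup.

\begin{defn}
For a class function $f$ on $G$, let $\cm(f)$ be the infimum of $\sum_i|a_i|\chi_i(1)$ over all expansions $f=\sum_ia_i\chi_i$ in monomial characters. Let $\ci(f)$ be the same infimum with arbitrary characters allowed. Thus $\ci(f)=\sum_{\chi\in\Irr(G)}|(f,\chi)|\chi(1)\leq\cm(f)$.
\end{defn}

\begin{lemma}\label{L:norms}
Let $c$ be $\cm$ or $\ci$.
\begin{enumerate}
\item We have $\max|f|\leq c(f)$ and $c(f\overline{f'})\leq c(f)c(f')$. Inflation from a quotient does not increase $c$.
\item We have $\cm(f)\leq|G|\,\|f\|$ and $\ci(f)^2\leq\|f\|^2\sum_{(f,\chi)\neq0}\chi(1)^2$.
\item Let $\xi$ be a homomorphism from a subgroup $H\subseteq G$ to an abelian group. Let $\Phi(\gamma)$ be the number of cosets $aH$ with $a^{-1}\gamma a\in\ker\xi$. Then $\mu(\Phi)=1/|\xi(H)|$ and $\cm(\Phi)\leq[G:H]$.
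\end{enumerate}
\end{lemma}
\begin{proof}
(i) A character is bounded by its degree. Complex conjugates and inflations of monomial characters are monomial, and by Mackey's formula a product of two monomial characters is a sum of monomial characters.

(ii) Let $C$ be the class of $\gamma$, and let $H=\langle\gamma\rangle$. On $H$ we have $1_{\{\gamma\}}=|H|^{-1}\sum_\psi\overline{\psi(\gamma)}\psi$. Hence $\Ind_H^G1_{\{\gamma\}}=[G:H]|C|^{-1}1_C$ has norm $\cm$ at most $[G:H]$, that is, $\cm(1_C)\leq|C|$. It follows that $\cm(f)\leq\sum_\gamma|f(\gamma)|\leq|G|\,\|f\|$. The second bound is the Cauchy--Schwarz inequality.

(iii) We have $\Phi=\Ind_H^G1_{\ker\xi}$, and $1_{\ker\xi}$ is the average of the one-dimensional characters of $H$ that factor through $\xi(H)$.
\end{proof}

\subsection{Setup and statement}
Let $X$ and $\Lambda$ be finite sets, with a finite group $G_\lambda$ and a map $\rho_\lambda\colon X\to G_\lambda^\sharp$ for each $\lambda\in\Lambda$. For $D\subseteq\Lambda$, put $G_D=\prod_{\lambda\in D}G_\lambda$. We regard class functions on $G_D$ as functions on $X$ by means of the $\rho_\lambda$. Such a function is \emph{primitive} if it is a linear combination of characters $\bigotimes_{\lambda\in D}\chi_\lambda$ with every $\chi_\lambda$ irreducible and nontrivial.

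Fix a non-empty family $\Zz$ of subsets of $\Lambda$, and let $c$ be $\cm$ or $\ci$. A \emph{test function} for a non-empty set $C_\lambda\subsetneq G_\lambda$ stable under conjugation is a real class function $f_\lambda$ with $\mu(f_\lambda)=0$ and $f_\lambda\geq1$ on $C_\lambda$. Given test functions for the $\lambda$ occurring in $\Zz$, define
\begin{equation}\label{E:LT}
L_f=\sum_{D\in\Zz}\prod_{\lambda\in D}\frac1{\|f_\lambda\|^2},\qquad T_f=\sum_{D\in\Zz}\prod_{\lambda\in D}\frac{c(f_\lambda)^2}{\|f_\lambda\|^2}.
\end{equation}

\begin{prop}\label{P:abstract}
Let $w\colon X\to[0,\infty)$ be at least $1$ on a subset $X_0$. Suppose that $\mathcal N,\mathcal E\geq0$ satisfy
\begin{equation}\label{E:axiom}
\Big|\sum_{v\in X}w(v)\Phi(v)-\mathcal N\mu(\Phi)\Big|\leq\mathcal E\,c(\Phi)
\end{equation}
for all $D,D'\in\Zz$ and all class functions $\Phi$ on $G_{D\cup D'}$.
\begin{enumerate}
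\item For any primitive functions $\Phi_D$ on $G_D$,
\[
\sum_{v\in X_0}\Big|\sum_{D\in\Zz}\Phi_D(v)\Big|^2\leq\mathcal N\sum_{D\in\Zz}\|\Phi_D\|^2+\mathcal E\Big(\sum_{D\in\Zz}c(\Phi_D)\Big)^2.
\]
\item If $\Ss\subseteq X_0$ and $\rho_\lambda(v)\subseteq C_\lambda$ for all $v\in\Ss$ and all $\lambda$, then $|\Ss|L_f\leq\mathcal N+\mathcal ET_f$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), insert the weight, extend the sum to $X$, and expand the square. Apply \eqref{E:axiom} to each $\Phi_D\overline{\Phi_{D'}}$. By primitivity its mean vanishes unless $D=D'$, and its norm is at most $c(\Phi_D)c(\Phi_{D'})$.

For (ii), take $\Phi_D=\prod_{\lambda\in D}f_\lambda/\|f_\lambda\|^2$. Then $\sum_D\Phi_D\geq L_f$ on $\Ss$, and $\sum_D\|\Phi_D\|^2=L_f$. By Lemma~\ref{L:norms}(i) and the Cauchy--Schwarz inequality, $(\sum_Dc(\Phi_D))^2\leq L_fT_f$. So (i) gives $|\Ss|L_f^2\leq\mathcal NL_f+\mathcal EL_fT_f$.
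\end{proof}

\section{The large sieve for Galois representations}\label{S:sieve}
\subsection{Statement of the large sieve}\label{SS:statement}
The setting is that of \cite[Theorem~3.3]{Zyw08}. The index set $\Lambda$ consists of pairwise coprime nonzero ideals in the ring of integers of some number field. Each $\rho_\lambda$ is a continuous surjection from $\Gal(\overline k/k)$ onto a finite group $G_\lambda$. We assume the following.
\begin{itemize}
\item The $\rho_\lambda$ are \emph{independent}: their product maps onto $\prod_\lambda G_\lambda$.
\item For some $r\geq1$, we have $|G_\lambda|\leq N(\lambda)^r$ with finitely many exceptions.
\item For some finite set $S$, each $\rho_\lambda$ is unramified outside $S_\lambda=S\cup\{\p:\p\mid N(\lambda)\}$.
\end{itemize}
Write $\rho_\lambda(\p)$ for the class $\rho_\lambda(\Frob_\p)$ if $\p\notin S_\lambda$, and for an arbitrarily chosen class otherwise. Given non-empty sets $C_\lambda\subseteq G_\lambda$ stable under conjugation, put
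\[
\Ss(x)=\{\p\in\Sigma_k(x):\rho_\lambda(\Frob_\p)\subseteq C_\lambda\text{ whenever }N(\lambda)\leq Q\text{ and }\p\notin S_\lambda\}.
\]
Let $\Zz$ be a non-empty family of sets $D\subseteq\Lambda$ with $\prod_{\lambda\in D}N(\lambda)\leq Q$. Define $L(Q)$ by \eqref{E:level}, summing over $D\in\Zz$.

\begin{thm}\label{T:main}
Assume $H(\theta)$. Take $c=\cm$; if AHC holds, one may instead take $c=\ci$. Let $x\geq3$, $Q\leq x$ and $1/x\leq\eps\leq1/2$. Put
\[
\mathcal N=\Li((1+\eps)x),\qquad\mathcal E=B\,x^\theta\log(1/\eps),
\]
where $B$ is a sufficiently large constant depending only on $k$, $r$, $S$ and the system $\{\rho_\lambda\}$.
\begin{enumerate}
\item For any primitive functions $\Phi_D$ on $G_D$,
\[
\sum_{\p\in\Sigma_k(x)}\Big|\sum_{D\in\Zz}\Phi_D(\p)\Big|^2\leq\mathcal N\sum_{D\in\Zz}\|\Phi_D\|^2+\mathcal E\Big(\sum_{D\in\Zz}c(\Phi_D)\Big)^2.
\]
\item For any test functions $f_\lambda$, we have $|\Ss(x)|L_f\leq\mathcal N+\mathcal ET_f$.
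\item We have $|\Ss(x)|L(Q)\leq\mathcal N+\mathcal E\sum_{D\in\Zz}|G_D|^2$. If AHC holds, then
\begin{equation}\label{E:AHC}
|\Ss(x)|L(Q)\leq\mathcal N+\mathcal E\sum_{D\in\Zz}\prod_{\lambda\in D}(|G_\lambda|-1).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
With $\theta=1/2$ and $\eps=1/x$, part (iii) implies both conditional bounds of \cite[Theorem~3.3]{Zyw08}. Next, $|\Zz|\ll Q$ and $|G_D|\ll Q^r$. Letting $\eps\to0$ slowly, we see that \eqref{E:level} holds for $Q^{2r+1}=o(x^{1-\theta}/\log x)$, and under AHC for $Q^{r+1}=o(x^{1-\theta}/\log x)$. Together with (ii), this gives the upper bounds of Theorem~\ref{T:intro}.
\end{remark}

\subsection{Abelian varieties}\label{SS:AV}
Let $A/k$ be a polarized abelian variety of dimension $g$. Let $\rho_m$ be the representation on $A[m]$, and $G_m$ its image. Call $A$ \emph{generic} if there is an integer $M_0$ such that, for each multiple $M$ of $M_0$, the representations $\rho_M$ and $\rho_\ell$ ($\ell\nmid M$) are independent and $G_\ell=\GSp_{2g}(\FF_\ell)$. This holds whenever the adelic image is open in the group of symplectic similitudes. By Serre's theorem \cite[Theorem~3.5]{Zyw08}, it therefore holds if $\End_{\overline k}(A)=\ZZ$ and $g$ is $2$, $6$ or odd.

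For any $A$ and any good prime $\p\in\Sigma_k(x)$, let $K_\p$ be the splitting field of $P_\p=P_\p^{(1)}$, and let $\Gamma_\p=\Gal(K_\p/\QQ)$. Let $R_\p$ be the product of the distinct monic irreducible factors of $P_\p$, and put $d_\p=N(\p)|\operatorname{disc}R_\p|$. The roots have absolute value $N(\p)^{1/2}$, so $d_\p\leq x^{O(1)}$. Primes $\ell\nmid d_\p$ are unramified in $K_\p$.

We record two consequences of the character sum estimate in Appendix~\ref{A:sums}, where $M(L/k)$ is defined.

\begin{lemma}\label{L:vary}
Fix $a>0$ and let $x^a\leq Q\leq x$. Let $\varphi\geq0$ be a class function on $\Gamma_\p$, bounded in terms of $g$. Then, uniformly in $\p$ and $\varphi$,
\[
\sum_{Q<\ell\leq2Q,\ \ell\nmid d_\p}\varphi(\Frob_\ell)=(\mu(\varphi)+o(1))\frac Q{\log Q}.
\]
In particular, $\gg Q/\log Q$ of these primes split completely in $K_\p$.
\end{lemma}
\begin{proof}
We have $|\Gamma_\p|\leq(2g)!$, so $\cm(\varphi)\ll1$ and $M(K_\p/\QQ)\leq Q^{O(1)}$. Let $y\in\{Q,2Q\}$ and $\eps=1/\log Q$. The sum of $\varphi(\Frob_\ell)$ over unramified $\ell\leq y$ lies between the sums of Proposition~\ref{P:sums} of lengths $y/(1+\eps)$ and $y$. It is therefore $(\mu(\varphi)+o(1))y/\log y$. Only $O(1)$ primes $\ell>Q$ divide $d_\p$.
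\end{proof}

\begin{lemma}\label{L:first}
Let $G=\Gal(L/k)$ with $M(L/k)\leq x^{O(1)}$, and let $H,\xi,\Phi$ be as in Lemma~\ref{L:norms}(iii). Then, summing over unramified primes,
\[
\sum_{\p\in\Sigma_k(x)}\Phi(\Frob_\p)\ll\frac{x}{|\xi(H)|\log x}+[G:H]\,x^\theta.
\]
\end{lemma}
\begin{proof}
Since $\Phi\geq0$, this follows from Proposition~\ref{P:sums} with $\eps=1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Take $X=\Sigma_k(2x)$ and $X_0=\Sigma_k(x)$, and give $\p$ the weight $w(N(\p))$ of Appendix~\ref{A:sums}. Fix $D,D'\in\Zz$, and let $L$ be the field cut out by the $\rho_\lambda$ with $\lambda\in D\cup D'$. By independence $\Gal(L/k)=G_{D\cup D'}$. Our assumptions give $M(L/k)\ll Q^{2r+2}$, so $\log(M(L/k)x)\ll\log x$.

Let $\Phi$ be a class function on $G_{D\cup D'}$. The sets $S_\lambda$ with $\lambda\in D\cup D'$ contain $O(\log x)$ primes in all. By Lemma~\ref{L:norms}(i), altering $\Phi(\p)$ at these primes costs $O(c(\Phi)\log x)$. So Proposition~\ref{P:sums} gives \eqref{E:axiom} with the stated $\mathcal E$ and with $\int w(t)\,dt/\log t$ in place of $\mathcal N$. This integral is at most $\mathcal N+O(1)$, and the $O(1)$ can be absorbed in $\mathcal E$ because $\|\cdot\|\leq c(\cdot)$. Part (i) now follows from Proposition~\ref{P:abstract}. So does (ii), if we choose $\rho_\lambda(\p)\subseteq C_\lambda$ for $\p\in S_\lambda$.

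For (iii), put $\delta_\lambda=|C_\lambda|/|G_\lambda|$. Sets $D$ containing a $\lambda$ with $\delta_\lambda=1$ contribute nothing to $L(Q)$ and can be discarded. For the other $\lambda$, take
\begin{equation}\label{E:standard}
f_\lambda=\frac{1_{C_\lambda}-\delta_\lambda}{1-\delta_\lambda},\qquad\text{so that}\qquad\|f_\lambda\|^2=\frac{\delta_\lambda}{1-\delta_\lambda}.
\end{equation}
Then $L_f=L(Q)$. By Lemma~\ref{L:norms}(ii), the ratio $c(f_\lambda)^2/\|f_\lambda\|^2$ is at most $|G_\lambda|^2$ for $c=\cm$, and at most $|G_\lambda|-1$ for $c=\ci$. \qed

\section{The Koblitz conjecture}
\subsection{Sieve setup}
Let $M>1$ be a multiple of $M_0t^2$, and put $\Lambda=\{M\}\cup\{\ell:\ell\nmid M\}$. For $m\in\Lambda$, let
\[
C_m=\{\gamma\in G_m:\det(I-\gamma)\in t(\ZZ/m\ZZ)^\times\},\qquad\delta_m=|C_m|/|G_m|,
\]
and define
\begin{equation}\label{E:constant}
C_{A,t}=\frac{\delta_M}{\prod_{\ell\mid M}(1-1/\ell)}\prod_{\ell\nmid M}\frac{\delta_\ell}{1-1/\ell}.
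\end{equation}
The product converges by the next lemma. By independence, it does not change when $M$ is multiplied by a prime not dividing it.

\begin{lemma}\label{L:vectors}
For $\ell\nmid M$, let $\Psi(\gamma)$ be the number of nonzero vectors in $\FF_\ell^{2g}$ fixed by $\gamma\in G_\ell$. Then $f_\ell=1-\Psi$ is a test function for $C_\ell$, with
\[
\ell-1\leq\|f_\ell\|^2\leq\ell\qquad\text{and}\qquad\cm(f_\ell)\leq\ell^{2g}.
\]
Moreover, $1/(\ell+1)\leq1-\delta_\ell\leq1/(\ell-1)$.
\end{lemma}
\begin{proof}
The zero set of $\Psi$ is $C_\ell$. The group $G_\ell$ is transitive on nonzero vectors, so $\Psi$ is a monomial character of degree $\ell^{2g}-1$ and mean $1$. Next, $\mu(\Psi^2)$ is the number of orbits on ordered pairs of nonzero vectors. There are $\ell-1$ orbits of proportional pairs. By Witt's theorem and the surjectivity of the multiplier, the non-orthogonal pairs form one orbit. If $g\geq2$, the independent orthogonal pairs form one more. So $\|f_\ell\|^2=\mu(\Psi^2)-1\in\{\ell-1,\ell\}$.

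Off $C_\ell$ we have $\Psi\geq\ell-1$, whence $(1-\delta_\ell)(\ell-1)\leq1$. The Cauchy--Schwarz inequality gives $1\leq(1-\delta_\ell)\mu(\Psi^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Koblitz}}
If $\delta_M=0$, then $P_{A,t}(x)$ is bounded, so suppose $\delta_M>0$. Put $Q=(x^{1-\theta}/(\log x)^2)^{1/(4g)}$. If $\p\in\Sigma_k(x)$ and $|A_\p(\FF_\p)|/t$ is a prime exceeding $Q$, then $\p\in\Ss(x)$. Since $|A_\p(\FF_\p)|\geq(N(\p)^{1/2}-1)^{2g}$, it follows that $P_{A,t}(x)\leq|\Ss(x)|+O(Q)$.

Use the functions $f_\ell$ of Lemma~\ref{L:vectors}, and the function \eqref{E:standard} at $M$. For each squarefree $d\leq Q/M$ prime to $M$, put the sets $\{\ell:\ell\mid d\}$ and $\{M\}\cup\{\ell:\ell\mid d\}$ in $\Zz$, omitting the second if $\delta_M=1$. Summing over these $d$, and writing $\phi$ for Euler's function, we have
\[
T_f\ll_M\sum_d\frac{d^{4g}}{\phi(d)}\ll Q^{4g},\qquad
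L_f\geq\frac1{\delta_M}\sum_d\frac1d\sim\frac{\log Q}{\delta_M}\prod_{\ell\mid M}\Big(1-\frac1\ell\Big)\prod_{\ell\nmid M}\Big(1-\frac1{\ell^2}\Big).
\]
With $\eps=1/\log x$ we get $\mathcal N+\mathcal ET_f\sim x/\log x$. So Theorem~\ref{T:main}(ii) gives
\[
\limsup_{x\to\infty}\frac{P_{A,t}(x)}{x/(\log x)^2}\leq\frac{4g}{1-\theta}\cdot\frac{\delta_M}{\prod_{\ell\mid M}(1-1/\ell)}\prod_{\ell\nmid M}\Big(1-\frac1{\ell^2}\Big)^{-1}.
\]
Now multiply $M$ by all the primes $\ell\leq z$ not dividing it, and let $z\to\infty$. The right-hand side tends to $4gC_{A,t}/(1-\theta)$. \qed

\section{Elliptic curves and thin sets}
In both parts of Theorem~\ref{T:elliptic}, the local condition has density about $1/\ell$ and a first moment suffices. The gain comes from writing the condition as a multiplicative relation between eigenvalues, so that Lemma~\ref{L:first} applies.

\subsection{Proof of Theorem~\ref{T:elliptic}(i)}
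We use a mixed representation, an idea of Serre developed in \cite{CD,Zyw15}. Let $k$ be the Hilbert class field of $K$, and let $e=|\OO_K^\times|$. For large $x$, choose a prime $\ell\asymp(x^{1-\theta}/\log x)^{1/2}$ that splits in $K$, and a prime $\mathfrak l$ of $K$ above it. The ray class field of $K$ modulo $\mathfrak l$ has Galois group $(\OO_K/\mathfrak l)^\times/\OO_K^\times$ over $k$. Taking $e$-th powers gives a character $\eta\colon\Gal(\overline k/k)\to\FF_\ell^\times$, unramified outside $\ell$.

Let $G\subseteq\GL_2(\FF_\ell)\times\FF_\ell^\times$ be the image of $\Gal(\overline k/k)$ under $(\rho_\ell,\eta)$. For large $\ell$ its first projection is surjective, so its commutator subgroup is $\SL_2(\FF_\ell)\times\{1\}$. Hence $G$ is transitive on the lines of $\FF_\ell^2$, and the stabilizer $H$ of a line has index $\ell+1$. For $(\gamma,u)\in H$, put $\xi(\gamma,u)=\alpha^e/u$, where $\alpha$ is the eigenvalue of $\gamma$ on that line. Elements of $\SL_2(\FF_\ell)\times\{1\}$ show that $|\xi(H)|\geq(\ell-1)/e$. The resulting function $\Phi(\gamma,u)$ counts the eigenlines of $\gamma$ whose eigenvalue satisfies $\alpha^e=u$.

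Let $p\neq\ell$ be one of the primes being counted, and let $\pi\in\OO_K$ be a root of $T^2-a_p(E)T+p$. The ideal $(\pi)$ has norm $p$. Being principal, it splits completely in $k$; let $\p$ be a prime above it. Then $N(\p)=p$ and $\eta(\Frob_\p)=\pi^e\bmod\mathfrak l$, while $\pi\bmod\mathfrak l$ is an eigenvalue of $\rho_\ell(\Frob_\p)$. So $\Phi(\Frob_\p)\geq1$. By Lemma~\ref{L:first}, the number of such $p\leq x$ is
\[
\ll\frac x{\ell\log x}+\ell x^\theta\ll x^{(1+\theta)/2}(\log x)^{-1/2}.
\]
This proves (i). \qed

\subsection{Proof of Theorem~\ref{T:elliptic}(ii)}
Put $A=E\times E'$ and $Q=(x^{1-\theta}/\log x)^{1/3}$. For large $\ell$, the group $G_\ell$ contains $\SL_2(\FF_\ell)^2$ by \cite[Theorem~3.6]{Zyw08}. It is thus transitive on the $(\ell+1)^2$ pairs consisting of a line in $E[\ell]$ and a line in $E'[\ell]$. On the stabilizer $H$ of a pair, put $\xi=(\alpha/\alpha')^{120}$, where $\alpha$ and $\alpha'$ are the two eigenvalues. Then $|\xi(H)|\gg\ell$. Let $\Phi_\ell$ be the resulting function.

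If $E_\p$ and $E'_\p$ are geometrically isogenous, they have Frobenius eigenvalues $\pi$ and $\pi'$ whose quotient is a root of unity. As $[K_\p:\QQ]\leq4$, its order divides $120$. If $\ell\nmid d_\p$ splits completely in $K_\p$, then $\pi$ and $\pi'$ reduce to eigenvalues in $\FF_\ell$, and so $\Phi_\ell(\Frob_\p)\geq1$. By Lemma~\ref{L:vary}, this happens for a proportion $\gg1$ of the primes $\ell\in(Q,2Q]$. Averaging Lemma~\ref{L:first} over $\ell\in(Q,2Q]$ bounds the number of such $\p$ by $O(x/(Q\log x)+Q^2x^\theta)$, as required. \qed

\section{Explicit Chavdarov}\label{S:Chavdarov}
\subsection{Degenerate primes}
Call a good prime $\p$ \emph{degenerate} if some $P_\p^{(n)}$ is inseparable.

\begin{lemma}\label{L:degenerate}
There are $O(x^{1-(1-\theta)/(4g-1)})$ degenerate primes in $\Sigma_k(x)$.
\end{lemma}
\begin{proof}
Choose $e=e(g)$ divisible by the order of every root of unity of degree at most $(2g)!$. For $\gamma\in\GSp_{2g}(\FF_\ell)$, let $\Phi_\ell(\gamma)$ count the ordered pairs of distinct eigenlines whose eigenvalues satisfy $\alpha^e=\beta^e$.

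The group has two orbits on ordered pairs of distinct lines, the orthogonal and the non-orthogonal pairs. Each has size $O(\ell^{4g-2})$. Each contains a pair of coordinate lines for a symplectic basis, and on such a pair the diagonal torus realizes every value of $\alpha/\beta$. So $\Phi_\ell$ is a sum of two functions as in Lemma~\ref{L:norms}(iii), with $\xi=(\alpha/\beta)^e$ and $|\xi(H)|\gg\ell$.

Let $\p$ be degenerate. Among the roots of $P_\p$, listed with multiplicity, two have the same $e$-th power. The Frobenius endomorphism is semisimple, so it is killed by $R_\p$. If $\ell\nmid d_\p$ splits completely in $K_\p$, then $R_\p$ has distinct linear factors modulo $\ell$. Hence $\rho_\ell(\Frob_\p)$ is diagonalizable over $\FF_\ell$, and $\Phi_\ell(\Frob_\p)\geq1$.

Put $Q=x^{(1-\theta)/(4g-1)}$ and average over $\ell\in(Q,2Q]$. Lemmas~\ref{L:vary} and~\ref{L:first} bound the number of degenerate primes by $O(x/Q+Q^{4g-2}x^\theta)$.
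\end{proof}

\subsection{Proof of Theorem~\ref{T:Chavdarov}}
Put $d=j(2g-j)$ and $Q=x^{(1-\theta)/(2d+1)}$. Since $2d+1\geq4g-1$, Lemma~\ref{L:degenerate} disposes of the degenerate primes. For any other good $\p$, the map $\pi\mapsto\pi^n$ identifies the roots of $P_\p$ with those of $P_\p^{(n)}$, respecting the pairs and the Galois action. It therefore suffices to bound the set $\mathcal B$ of non-degenerate $\p\in\Sigma_k(x)$ for which $\Gamma_\p$ has at least two orbits on $j$-frames.

Consider the flags $V_1\subset\dots\subset V_j$ of isotropic subspaces of $\FF_\ell^{2g}$ with $\dim V_i=i$. Their number is
\[
\prod_{i=0}^{j-1}\frac{\ell^{2g-2i}-1}{\ell-1}\ll\ell^d.
\]
The group $\GSp_{2g}(\FF_\ell)$ permutes them transitively. By the Bruhat decomposition, it has at most $|W_{2g}|$ orbits on pairs of them. Let $f_\ell(\gamma)+1$ be the number of flags fixed by $\gamma$. Then
\[
f_\ell\geq-1,\qquad\mu(f_\ell)=0,\qquad\|f_\ell\|^2\leq|W_{2g}|,\qquad\cm(f_\ell)\ll\ell^d.
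\]
Let $m\sim Q/\log Q$ be the number of primes in $(Q,2Q]$. Theorem~\ref{T:main}(i), with level $2Q$ and the singletons $D=\{\ell\}$, gives
\begin{equation}\label{E:variance}
\sum_{\p\in\Sigma_k(x)}\Big(\sum_{Q<\ell\leq2Q}f_\ell(\p)\Big)^2\ll\frac{mx}{\log x}+m^2Q^{2d}x^\theta.
\end{equation}

Now fix $\p\in\mathcal B$, and let $\varphi(\sigma)$ be the number of $j$-frames fixed by $\sigma\in\Gamma_\p$. By Burnside's lemma, $\mu(\varphi)\geq2$. Take $\ell\in(Q,2Q]$ not dividing $d_\p$, and a prime $\mathfrak l$ of $K_\p$ above $\ell$, with Frobenius element $\sigma$. The roots of $P_\p$ remain distinct modulo $\mathfrak l$. So a frame fixed by $\sigma$ reduces to distinct eigenvalues $\alpha_1,\dots,\alpha_j\in\FF_\ell$ of an element $\gamma\in\rho_\ell(\Frob_\p)$, and $\alpha_a\alpha_b\neq N(\p)$ in $\FF_\ell$ for $a\neq b$.

The multiplier of $\gamma$ is $N(\p)$, so the corresponding eigenlines are pairwise orthogonal. Their partial sums form an isotropic flag fixed by $\gamma$. The frame can be recovered from the eigenvalues of $\gamma$ on the quotients $V_i/V_{i-1}$. Hence $f_\ell(\p)\geq\varphi(\sigma)-1$.

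By Lemma~\ref{L:vary}, the inner sum in \eqref{E:variance} is thus at least $(1-o(1))m$, uniformly for $\p\in\mathcal B$. We conclude that $|\mathcal B|\ll x/Q+Q^{2d}x^\theta\ll x/Q$. \qed

\subsection{Proof of Corollary~\ref{C:Chavdarov}}
Let $\p\in\Sigma_k(x)$ be a good prime outside $\Pi_{A,j}(x)$. Then all the $P_\p^{(n)}$ have the same Galois group $\Gamma\subseteq W_{2g}$, and $\Gamma$ is transitive on $j$-frames. Each part follows from Theorem~\ref{T:Chavdarov} with $\theta=1/2$ and a suitable $j$.

(i) The group $W_{2g}$ acts simply transitively on $g$-frames, so $j=g$ gives $\Gamma=W_{2g}$. For odd $g$, we claim that $j=g-1$ suffices. The stabilizer of a $(g-1)$-frame is generated by the transposition $s$ of the remaining pair. If $\Gamma\neq W_{2g}$, then $\Gamma$ has index $2$ and is the kernel of a character $\psi$ with $\psi(s)=-1$. Complex conjugation belongs to $\Gamma$ and is a product of $g$ conjugates of $s$. This gives $1=(-1)^g$, a contradiction.

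(ii) Take $j=1$. Every $P_\p^{(n)}$ is irreducible, so $A_\p$ is simple over every finite extension of $\FF_\p$.

(iii) Take $j=6$. The image of $\Gamma$ in $\mathfrak S_g$ is $6$-transitive. By the classification of finite simple groups, it contains the alternating group \cite{Cam}. Let $U=\Gamma\cap\{\pm1\}^g$, and let $\Gamma_0\subseteq\Gamma$ be the subgroup preserving each of the first six pairs. Transitivity on frames means that $\Gamma_0$ maps onto $\{\pm1\}^6$. Since $\Gamma_0/U$ is a symmetric or alternating group, its elementary abelian $2$-quotients have order at most $2$. So $|U|>2$, and $U$ contains a non-constant vector.

Multiplying this vector by its image under a suitable $3$-cycle gives a vector with exactly two entries $-1$. The conjugates of that vector under $\Gamma$ generate all vectors of product $1$. Hence $|\Gamma|\geq2^{g-1}\cdot g!/2$. \qed

\section{Limits of the sieve}\label{S:limits}
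\subsection{The general level is optimal}
The next proposition is unconditional, and completes the proof of Theorem~\ref{T:intro}. Its inert primes play the role of Ihara's supersingular points on modular curves over $\FF_{p^2}$.

\begin{prop}\label{P:sharp}
For each integer $r\geq1$, there is a system as in \S\ref{SS:statement} for which
\[
|\Ss(x)|L(Q)\gg\frac{x^{1/2}}{\log x}\sum_{D\in\Zz}\prod_{\lambda\in D}(|G_\lambda|-1)
\]
for all large $x$, all $Q\leq x$ and all $\Zz$. If $\Zz$ contains all the admissible singletons, then \eqref{E:level} fails when $Q^{r+1}/(x^{1/2}\log x)\to\infty$.
\end{prop}
\begin{proof}
Let $k=\QQ(i)$, and let $\Lambda$ be the set of odd primes. Let $\rho_\ell$ correspond to the ring class field of conductor $\ell^r$, so that
\[
G_\ell=(\ZZ[i]/\ell^r)^\times\big/\langle i\rangle(\ZZ/\ell^r\ZZ)^\times,\qquad|G_\ell|=\ell^{r-1}(\ell\pm1)/2\leq\ell^r.
\]
These abelian representations are independent, because $\rho_\ell$ is unramified outside $\ell$ and $k$ has class number $1$. Take $C_\ell=\{1\}$; then $L(Q)=\sum_D\prod_{\ell\in D}(|G_\ell|-1)$.

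If $p\equiv3\pmod4$, then $p\ZZ[i]$ is a prime of norm $p^2$ whose Frobenius is trivial in $G_\ell$ for all $\ell\neq p$. So $|\Ss(x)|\gg x^{1/2}/\log x$ for every $Q$. Finally, the singletons give $L(Q)\gg Q^{r+1}/\log Q$ for large $Q$.
\end{proof}

For $\theta=1/2$ and fixed $\eps$, the second term of \eqref{E:AHC} is therefore sharp up to one factor of $\log x$. Taking $Q^{r+1}=x$ shows that the analogue of the classical large sieve, $|\Ss(x)|L(Q)\ll x^{o(1)}(x+Q^{r+1})$, is false in this generality.

\subsection{Sets of positive density}
That example uses primes of degree two and very small sets $C_\ell$. A stronger sieve may well hold for an elliptic curve over $\QQ$, and we do not settle this. We can show that the character sum estimates alone will not lower the error term.

Sieve by the primes $\ell\in(Q,2Q]$, with $G_\ell=\GL_2(\FF_\ell)$ and sets $C_\ell$ of density $7/8$. Under GRH and AHC, \eqref{E:AHC} gives $|\Ss(x)|\ll x/Q+Q^4x^{1/2}$. Any other majorant $\Phi$ of the sifted set, inserted in Proposition~\ref{P:sums}, gives a bound of order $\mu(\Phi)\Li x+\ci(\Phi)x^{1/2}$.

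\begin{prop}
For large $Q$, there are sets $C_\ell\subseteq\GL_2(\FF_\ell)$ of density $7/8$, stable under conjugation, with the following property. If $\Phi\geq0$ is a class function on $\prod_{Q<\ell\leq2Q}\GL_2(\FF_\ell)$ and $\Phi\geq1$ on $\prod_\ell C_\ell$, then either $\mu(\Phi)\geq1/4$ or $\ci(\Phi)\gg Q^4$.
\end{prop}
\begin{proof}
Let $\psi$ be the quadratic character of $\FF_{\ell^2}$. If $\gamma$ has an eigenvalue $z\notin\FF_\ell$, put $u_\ell(\gamma)=\frac12(\psi(1-z)-\psi(1+z))$. Otherwise put $u_\ell(\gamma)=0$. Then $u_\ell$ takes values in $\{0,\pm1\}$, and $u_\ell(-\gamma)=-u_\ell(\gamma)$. Exactly $(\ell^2-1)/2$ elements $z$ have $\psi(1-z^2)=-1$, and none of them lies in $\FF_\ell$. Each pair $\{z,z^\ell\}$ gives a class of density $1/(\ell^2-1)$. So $C_\ell=\{u_\ell\geq0\}$ has density $7/8$.

Being odd, $u_\ell$ is orthogonal to the characters of degrees $1$ and $\ell$. Those of degree $\ell+1$ vanish on its support. A character $\chi$ of degree $\ell-1$ equals $-\nu(z)-\nu(z^\ell)$ there, for some character $\nu$ of $\FF_{\ell^2}^\times$. The bound for Jacobi sums then gives $(\chi,u_\ell)\ll1/\ell$. Thus $|(\chi,u_\ell)|\leq\eta\chi(1)$ for every irreducible $\chi$, with $\eta\ll Q^{-2}$.

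Let $h=\frac12\prod_\ell(1+u_\ell)+\frac12\prod_\ell(1-u_\ell)$. Both products are nonnegative with mean $1$, and the first is supported on $\prod_\ell C_\ell$. So $(\Phi,h)\geq1/2$. On the other hand, $h$ is the sum of $\prod_{\ell\in D}u_\ell$ over the sets $D$ of even cardinality. Hence $|(\chi,h)|\leq\eta^2\chi(1)$ for every nontrivial irreducible character $\chi$ of the product. Therefore $1/2\leq\mu(\Phi)+\eta^2\ci(\Phi)$.
\end{proof}

\appendix
\section{Character sums}\label{A:sums}
For a Galois extension $L/k$ of number fields, put $M(L/k)=[L:k]\,d_k^{1/[k:\QQ]}\prod p$. Here $d_k$ is the absolute discriminant, and $p$ runs over the primes lying below a prime of $k$ that ramifies in $L$.

For $x\geq3$ and $1/x\leq\eps\leq1/2$, fix a smooth $w\colon(0,\infty)\to[0,1]$ which equals $1$ on $[2,x]$ and is supported in $[3/2,(1+\eps)x]$. We require that, for $i=1,2$, the derivative $w^{(i)}$ is $O(1)$ on $[3/2,2]$ and $O((\eps x)^{-i})$ on $[x,(1+\eps)x]$. The following is a smoothed form of the estimates in \cite[\S3]{MMS}.

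\begin{prop}\label{P:sums}
Assume $H(\theta)$. Let $c=\cm$, or let $c=\ci$ if AHC holds for $L/k$. For every class function $f$ on $\Gal(L/k)$,
\[
\sum_{\p\text{ unramified}}f(\Frob_\p)w(N(\p))=\mu(f)\int\frac{w(t)}{\log t}\,dt+O\Big([k:\QQ]\,c(f)\,x^\theta\log(1/\eps)\frac{\log(M(L/k)x)}{\log x}\Big).
\]
\end{prop}
\begin{proof}
By linearity, we may suppose that $f$ is a character $\chi$, monomial if $c=\cm$. By class field theory or by AHC, $L(s,\chi)$ is holomorphic apart from a pole of order $\mu(\chi)$ at $s=1$. By Brauer's theorem, each of its nontrivial zeros is a zero of a Hecke $L$-function of finite order, and hence of a Dedekind zeta function. So these zeros have real part at most $\theta$.

Put $n=\chi(1)[k:\QQ]$ and $M=M(L/k)$. The conductor of $L(s,\chi)$ is at most $M^{2n}$, by \cite[Proposition~2.5]{MMS}. Hence the number of nontrivial zeros with ordinate in $[\tau,\tau+1]$ is $O(n\log(M(|\tau|+2)))$; see \cite[Proposition~5.7]{IK}. By the functional equation, the same bound holds for $(L'/L)(-1/2+i\tau,\chi)$.

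Let $V(s)=\int w(t)t^{s-1}\,dt/\log t$. Integrating by parts up to twice in the variable $\log t$ gives
\[
V(s)\ll\frac{x^\theta}{\log x}\min\Big(1,\frac1{|s|},\frac1{\eps|s|^2}\Big)\qquad(\operatorname{Re}s\leq\theta).
\]
By Mellin inversion, $\frac1{2\pi i}\int_{(2)}-(L'/L)(s,\chi)V(s)\,ds$ is the sum we want, plus the terms from higher prime powers and from ramified primes. These terms contribute $O(nx^{1/2}/\log x+n\log M)$.

Move the contour to $\operatorname{Re}s=-1/2$. The pole at $1$ gives the main term $\mu(\chi)V(1)$. The zero at $0$ has order at most $n$. This zero, the nontrivial zeros and the new integral together contribute
\[
\ll\frac{nx^\theta}{\log x}\sum_{m\geq1}\min\Big(\frac1m,\frac1{\eps m^2}\Big)\log(M(m+1))\ll\frac{nx^\theta}{\log x}\log(1/\eps)\log(Mx).\qedhere
\]
\end{proof}

\end{document}
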